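\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\BB}{\mathbb B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}\newcommand{\cZ}{\mathcal Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Characteristic functions and splitting of the shift]
{Characteristic functions and splitting of the shift on noncommutative varieties}
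\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu characterized the row contractions with polynomial characteristic
function by a triangular form with a shift, a nilpotent tuple, and a coisometry
on the diagonal. We extend this characterization to all homogeneous
noncommutative varieties. Among the torsion-free varieties, we determine exactly
those on which the shift always splits off as an orthogonal direct summand. The
variety of commuting $n$-tuples, $n\ge2$, is one of them. This turns a structure
theorem of Bhattacharjee, Haria, and Sarkar into an equivalence, with no
regularity hypothesis.

For commuting tuples, the shift splits off as soon as the Taylor coefficients of
the characteristic function are $o(1/k)$ in an open set of directions, whereas
$O(1/k)$ is not sufficient. We also characterize the row contractions with
rational characteristic function, in the free and in the commutative setting,
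and show that the homogeneous weighted shifts of Clark and Misra have no free
analogue with finite defect when $n\ge2$.
\end{abstract}

\maketitle

\section*{Introduction}

A row contraction on a Hilbert space $\cH$ is a tuple $T=(T_1,\ldots,T_n)$ of
operators with $T_1T_1^*+\cdots+T_nT_n^*\le I$. Each proper homogeneous two-sided
ideal $J$ of the free algebra $\CC\la Z_1,\ldots,Z_n\ra$ defines a noncommutative
variety
$$
\cV_J:=\{T:\ T \text{ is a row contraction and } p(T)=0 \text{ for all } p\in J\}.
$$
The variety has a universal model $B=(B_1,\ldots,B_n)$, the constrained shift,
and each $T\in\cV_J$ has a constrained characteristic function $\Theta_{J,T}$
(see \cite{Po-var}). When $J=0$, this is the characteristic function $\Theta_T$
of \cite{Po-char}.

Following the one-variable work of Foia\c s and Sarkar \cite{FS}, Popescu
\cite[Theorem 1.3]{Po} proved that $\Theta_T$ is a polynomial of degree $\le m$
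precisely when
\begin{equation}\label{tri}\tag{$*$}
T_i=\begin{bmatrix}V_i&*&*\\0&N_i&*\\0&0&W_i\end{bmatrix},\qquad i=1,\ldots,n,
\end{equation}
with $V$ a pure row isometry, $N$ nilpotent of order $\le m$, and $W$ a
coisometry. His unitary invariant $\Gamma$ is built on this form. Factorizations
of $\Theta_T$ associated with triangular forms were studied in \cite{FPS},
\cite{HMS}, and \cite{HM}. For models of general row contractions, see \cite{BV}
and \cite{MS}. The work closest to ours is that of Bhattacharjee, Haria, and
Sarkar \cite{BHS} on commuting tuples. They obtain \eqref{tri} as a necessary
condition, with $V$ a pure partial isometry. Using a Wold decomposition of
Eschmeier and Langend\"orfer \cite{EL}, they identify $V$ with a Drury--Arveson
shift under an additional regularity hypothesis.

In Section 1, we characterize, for every $J$, the tuples $T\in\cV_J$ for which
$\Theta_{J,T}$ has degree $\le m$. The entry $V$ in \eqref{tri} is now a direct
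summand of a multiple of $B^{(m)}$, the restriction of $B$ to the degrees $\ge m$,
and there is a compatibility condition. For $J=0$ this condition is void, and the
result is Popescu's theorem.

In Section 2, we show that on many varieties the answer is much more rigid:
$\Theta_{J,T}$ has degree $\le m$ if and only if, up to unitary equivalence,
\begin{equation}\label{split}\tag{$**$}
T_i=(B_i\otimes I_\cE)\oplus\begin{bmatrix}N_i&*\\0&W_i\end{bmatrix},
\qquad i=1,\ldots,n,
\end{equation}
with $N$ and $W$ as above. Assuming that $B_1,\ldots,B_n$ have no common kernel,
we prove that this happens exactly when $B^{(0)},B^{(1)},\ldots$ are irreducible
and mutually inequivalent. For $n\ge2$ the criterion holds for commuting and for
$q$-commuting tuples. It also holds for every algebraic cone which is neither a
line nor a union of two orthogonal cones. One consequence is that the regularity
hypothesis of \cite{BHS} can be met only if $m=0$ or $V$ is absent.

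In Section 3, we find that for commuting tuples the splitting requires far less
than a polynomial. It is enough that the $k$-th Taylor coefficient of the
characteristic function be $o(1/k)$ at each point of some open subset of the
sphere. An example shows that $o(1/k)$ cannot be replaced by $O(1/k)$. In Sections
1--3 there is no restriction on the defect ranks, and $T$ need not be completely
non-coisometric.

Section 4 concerns rational characteristic functions. They correspond to
\eqref{tri} in the free case and to \eqref{split} in the commutative case, with
$N$ now generating a finite dimensional algebra. As an application, let $n\ge2$,
and let $T$ be a homogeneous row contraction with $\Theta_T$ rational and
$I-TT^*$ of trace class. We show that $T$ is the direct sum of a pure row
isometry and a coisometry. By an example of Clark and Misra \cite{CM}, this is
false for $n=1$.

\section{Polynomial characteristic functions on noncommutative varieties}

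Let $F^2:=\bigoplus_{k\ge0}(\CC^n)^{\otimes k}$ be the full Fock space, with
orthonormal basis $\{e_\alpha\}$ indexed by the words in $1,\ldots,n$, and let
$S_i\eta:=e_i\otimes\eta$. We identify $\CC\la Z_1,\ldots,Z_n\ra$ with the span of
the $e_\alpha$. For $\eta=\sum c_\alpha e_\alpha$ in this span we write
$\eta(T):=\sum c_\alpha T_\alpha$, where
$T_{i_1\cdots i_k}:=T_{i_1}\cdots T_{i_k}$. Identity factors in tensor products
are usually omitted, and $y^*$ denotes the functional $\la\cdot,y\ra$. A tuple
$N$ is nilpotent of order $\le m$ if $N_\alpha=0$ for $|\alpha|=m$. For $m=0$ this
means that it acts on the zero space.

We regard a row contraction $T$ as an operator from $\cH^{(n)}$ to $\cH$, and
denote by $\iota_i:\cH\to\cH^{(n)}$ the $i$-th inclusion. Put
$\Delta:=(I-TT^*)^{1/2}$ and $\Delta_*:=(I-T^*T)^{1/2}$, and let $\cD$ and $\cD_*$
be the closures of their ranges. The following facts can be found in \cite{Po}.
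The Poisson kernel
$$
K:\cH\to F^2\otimes\cD,\qquad Kh:=\sum_\alpha e_\alpha\otimes\Delta T_\alpha^*h,
$$
is a contraction, and $K^*(\eta\otimes d)=\eta(T)\Delta d$. The operator
$R:=(I-K^*K)^{1/2}$ satisfies
\begin{equation}\label{R}
R^2=\text{SOT-}\lim_{k\to\infty}\sum_{|\alpha|=k}T_\alpha T_\alpha^*,
\qquad\text{and hence}\qquad \sum_iT_iR^2T_i^*=R^2.
\end{equation}
The space $\cH_c:=\ker K$ consists of the vectors $h$ with
$\sum_{|\alpha|=k}\|T_\alpha^*h\|^2=\|h\|^2$ for all $k$. It is invariant under
each $T_i^*$, and the compression of $T$ to it is a coisometry. The tuple $T$ is
completely non-coisometric (c.n.c.) if $\cH_c=\{0\}$. The characteristic function
$\Theta_T$ is the multi-analytic operator determined by
$$
\Theta_T(1\otimes x)=-1\otimes Tx+\sum_iS_iK\iota_i^*\Delta_*x,\qquad x\in\cD_*.
$$
We shall often use the following observation. If $T$ is upper triangular and its
last diagonal entry is a coisometry, then $\Delta$ vanishes on the last summand,
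so $\cD$ lies in the sum of the others.

Fix a proper homogeneous two-sided ideal $J$, and set
$$
\cX_k:=(\CC^n)^{\otimes k}\cap J^\perp,\qquad
\cN_m:=\bigoplus_{k\ge m}\cX_k,\qquad \cN:=\cN_0,\qquad B_i:=P_\cN S_i|_\cN .
$$
Let $P_k$ be the projection onto $\cX_k$. Then $B_i^*=S_i^*|_\cN$,
$\sum_iB_iB_i^*=I-P_0$, and $\cX_{k+1}=\sum_iB_i\cX_k$. The algebraic sum of the
$\cX_k$ is identified with $\fA:=\CC\la Z_1,\ldots,Z_n\ra/J$, and $B_i$ acts on it
as left multiplication by $Z_i$.

If $T\in\cV_J$, then $K$ takes values in $\cN\otimes\cD$, and we regard it as an
operator into this space. Then $K^*B_i=T_iK^*$. The constrained characteristic
function \cite{Po-var} is
$\Theta_{J,T}:=P_{\cN\otimes\cD}\Theta_T|_{\cN\otimes\cD_*}$. Its homogeneous
components are the operators
$$
\Theta_k:\cD_*\to\cX_k\otimes\cD,\qquad \Theta_kx:=P_k\Theta_T(1\otimes x).
$$
It is a polynomial of degree $\le m$ if $\Theta_k=0$ for all $k>m$.

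Our starting point is a criterion whose free and commutative versions underlie
\cite{Po} and \cite{BHS}.

\begin{lemma}\label{crit}
Let $T\in\cV_J$ and $k\ge1$. Then $\Theta_k=0$ if and only if
\begin{equation}\label{criterion}
T_i^*K^*f=K^*B_i^*f,\qquad f\in\cX_k\otimes\cD,\quad i=1,\ldots,n,
\end{equation}
that is, $T_i^*\xi(T)\Delta=(B_i^*\xi)(T)\Delta$ for all $\xi\in\cX_k$ and all $i$.
\end{lemma}

\begin{proof}
For $f\in\cX_k\otimes\cD$, put $x:=\sum_i\iota_iK^*B_i^*f$. Then
$\Theta_k^*f=\Delta_*x$ and $Tx=K^*\sum_iB_iB_i^*f=K^*f$. Finally, $\Delta_*x=0$
if and only if $x=T^*Tx$.
\end{proof}

We call $B^{(m)}:=B|_{\cN_m}$ the $m$-th \emph{tail} of $B$. The adjoint
$B_i^{(m)*}$ vanishes on $\cX_m$ and agrees with $B_i^*$ on $\cN_{m+1}$. Let
$\cC(k,l)$ be the space of bounded operators $u:\cN_k\to\cN_l$ such that
$$
uB_i^{(k)}=B_i^{(l)}u\quad\text{and}\quad uB_i^{(k)*}=B_i^{(l)*}u,
\qquad i=1,\ldots,n.
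$$
Such an operator maps the joint kernel $\cX_k$ of the adjoints into $\cX_l$.
Hence it maps $\cX_{k+j}$ into $\cX_{l+j}$ and is determined by its restriction to
$\cX_k$. Thus $\cC(k,l)$ is a finite dimensional space which depends only on $J$.

\begin{theorem}\label{structure}
Let $T\in\cV_J$ and $m\ge0$. Then $\Theta_{J,T}$ is a polynomial of degree
$\le m$ if and only if $T$ has the form \eqref{tri}, with respect to some
decomposition $\cH=\cH_v\oplus\cH_{nil}\oplus\cH_w$, where
\begin{enumerate}
\item[(i)] $N$ is nilpotent of order $\le m$ and $W$ is a coisometry;
\item[(ii)] after a unitary identification, $\cH_v$ is a reducing subspace for
$B^{(m)}\otimes I_\cL$, for some Hilbert space $\cL$, and $V$ is the restriction
of $B^{(m)}\otimes I_\cL$ to it;
\item[(iii)] for all $h\in\cH$, $y\in\cL$, and $l\ge m$, the map
$$
\cX_m\ni\xi\mapsto(P_l\otimes y^*)\,\xi(T)\Delta h\in\cX_l
$$
is the restriction of an element of $\cC(m,l)$.
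\end{enumerate}
\end{theorem}

Condition (iii) makes sense because (i) implies $T_\alpha\Delta\cH\subseteq\cH_v$
for $|\alpha|\ge m$.

\begin{proof}
Suppose that \eqref{criterion} holds for all $k>m$. Let $\cH_k$ be the closure of
$K^*(\cN_k\otimes\cD)$. These spaces decrease, $\cH_0=\cH\ominus\cH_c$, and
$T_i\cH_k\subseteq\cH_{k+1}$. Therefore the spaces
$$
\cH_v:=\cH_m,\qquad\cH_{nil}:=\cH_0\ominus\cH_m,\qquad\cH_w:=\cH_c
$$
give a form \eqref{tri} satisfying (i).

By \eqref{criterion}, we have $T_i^*\cH_{k+1}\subseteq\cH_k$ for $k\ge m$. Also
$TT^*K^*f=K^*f$ for $f\in\cN_{m+1}\otimes\cD$, so $\Delta$ vanishes on
$\cH_{m+1}$. If $h\in\bigcap_k\cH_k$, it follows that $\Delta T_\alpha^*h=0$ for
all $\alpha$, whence $h\in\cH_c\cap\cH_0=\{0\}$. Thus
$$
\cH_v=\bigoplus_{k\ge m}\cW_k,\qquad \cW_k:=\cH_k\ominus\cH_{k+1}.
$$
Clearly $V_i^*\cW_m=\{0\}$. For $k\ge m$, the space $T_i^*\cW_{k+1}$ lies in
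$\cH_k$, and it is orthogonal to $\cH_{k+1}$ because
$T_i\cH_{k+1}\subseteq\cH_{k+2}$. Hence $V_i^*\cW_{k+1}\subseteq\cW_k$ for all
$k\ge m$, and consequently $V_i\cW_k\subseteq\cW_{k+1}$.

Define $Y:\cN_m\otimes\cD\to\cH_v$ by $Yf:=P_{\cW_k}K^*f$ for
$f\in\cX_k\otimes\cD$. This is a direct sum of contractions with dense ranges.
The relations $K^*B_i=T_iK^*$ and \eqref{criterion}, together with the inclusions
just proved, give
$$
YB_i^{(m)}=V_iY,\qquad YB_i^{(m)*}=V_i^*Y.
$$
So $(\ker Y)^\perp$ reduces $B^{(m)}\otimes I_\cD$, and the polar decomposition
of $Y$ gives a unitary equivalence between the restriction and $V$. This proves
(ii).

Given $h,y,l$, define $u\xi:=(P_{l+j}\otimes y^*)\xi(T)\Delta h$ for
$\xi\in\cX_{m+j}$, $j\ge0$. Then $\|u\|\le\|h\|\|y\|$, and $uB_i=B_iu$ since
$(B_i\xi)(T)=T_i\xi(T)$. The relation $uB_i^{(m)*}=B_i^{(l)*}u$ holds on
$\cN_{m+1}$ by \eqref{criterion}, and both sides vanish on $\cX_m$. This proves
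(iii).

Conversely, assume (i)--(iii). Fix $h$, and let $u_{l,y}\in\cC(m,l)$ be given by
(iii). Let $\xi\in\cX_{m+j}$ and $x:=\xi(T)\Delta h\in\cH_v$. Writing
$\xi=\sum_{|\alpha|=j}B_\alpha\xi_\alpha$ with $\xi_\alpha\in\cX_m$, we see that
$$
x\in\cN_{m+j}\otimes\cL\quad\text{and}\quad(P_{l+j}\otimes y^*)x=u_{l,y}\xi,
\qquad l\ge m,\ y\in\cL.
$$
Let $j\ge1$. Since the $u_{l,y}$ intertwine the adjoints, comparison of
components gives $V_i^*x=(B_i^*\xi)(T)\Delta h$. Moreover,
$\sum_i\|V_i^*x\|^2=\|x\|^2\ge\sum_i\|T_i^*x\|^2$, which forces $T_i^*x=V_i^*x$.
By Lemma \ref{crit}, $\Theta_{m+j}=0$.
\end{proof}

When $J=0$, we have $B^{(m)}=S\otimes I_{\cX_m}$, so (ii) says that $V$ is a pure
row isometry. Every map $a:\cX_m\to\cX_l$ then extends to
$I\otimes a\in\cC(m,l)$, so (iii) is automatic. We thus recover
\cite[Theorem 1.3]{Po}. In general (iii) cannot be omitted, as Example
\ref{sharp} will show.

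\section{Splitting of the shift and unitary invariants}

In this section we assume that $J$ is \emph{torsion-free}, meaning that
$\bigcap_i\ker B_i=\{0\}$. Then no nonzero vector is annihilated by all the
$B_\alpha$ of a given length. In particular, $\cX_k\ne\{0\}$ for all $k$, and an
element of $\cC(k,l)$ which vanishes in all high degrees is zero. For
$T\in\cV_J$ we put $Q:=KK^*$.

\begin{lemma}\label{summand}
Let $T\in\cV_J$, and let $\cE\subseteq\cD$ be a closed subspace such that $Qf=f$
for all $f\in\cN_m\otimes\cE$. Then $K^*(\cN\otimes\cE)$ reduces $T$, and $K^*$
gives a unitary equivalence between $B\otimes I_\cE$ and the restriction of $T$
to this subspace.
\end{lemma}

\begin{proof}
Suppose $Qf=f$ and put $h:=K^*f$. Then $Kh=f$ and $Rh=0$. By \eqref{R},
$RT_i^*h=0$. Hence
$$
T_i^*K^*f=K^*KT_i^*h=K^*B_i^*f,
$$
and applying $K$ gives $B_i^*f=QB_i^*f$. So $\ker(I-Q)$ is invariant under the
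$B_i^*$.

The smallest closed subspace which contains $\cN_m$ and is invariant under the
$B_i^*$ is $\cN$. Indeed, its orthogonal complement is $B$-invariant and
orthogonal to $\cN_m$, so it is annihilated by all $B_\alpha$ with $|\alpha|=m$.
Therefore $Q=I$ on $\cN\otimes\cE$. On this space $K^*$ is isometric, and it
intertwines $B_i$ with $T_i$ and $B_i^*$ with $T_i^*$.
\end{proof}

The next lemma is in the spirit of Arveson's boundary theorem \cite{Ar}. Its
proof adapts the usual invariant state argument for the fixed points of a
completely positive map on a matrix algebra.

\begin{lemma}\label{boundary}
Suppose that $B^{(m)}$ is irreducible. Let $v:\cN_m\to\cN_m\otimes\cH$ be an
isometry with $v\cX_k\subseteq\cX_k\otimes\cH$ for $k\ge m$ and
$vB_i^{(m)*}=B_i^{(m)*}v$ for all $i$. Then there is a unit vector $h_0$ such that
$v\xi=\xi\otimes h_0$ for all $\xi$.
\end{lemma}

\begin{proof}
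Write $b_i:=B_i^{(m)}$ and $a_\nu:=(I\otimes\varepsilon_\nu^*)v$, where
$\{\varepsilon_\nu\}$ is an orthonormal basis of $\cH$. The $a_\nu$ preserve each
$\cX_k$, commute with each $b_i^*$, and satisfy $\sum_\nu a_\nu^*a_\nu=I$.

Call a positive operator $\rho$ on $\cX_k$ stationary if
$\sum_\nu a_\nu\rho a_\nu^*=\rho$. Nonzero stationary operators exist, since a
positive trace preserving map on a matrix algebra fixes some density matrix. If
$\rho$ is stationary, then so is $b_i^*\rho b_i$. Using stationarity and
$a_\nu^*b_i=b_ia_\nu^*$, we compute in the Hilbert--Schmidt norm
$$
\sum_\nu\|(b_ia_\nu-a_\nu b_i)\rho^{1/2}\|_2^2
=2\tr(b_i\rho b_i^*)-2\operatorname{Re}\sum_\nu\tr(\rho\,b_i^*a_\nu^*b_ia_\nu)=0.
$$
Thus $b_ia_\nu=a_\nu b_i$ on the range of $\rho$, and $b_i\rho b_i^*$ is stationary
as well. The closed span of the ranges of all stationary operators therefore
reduces $B^{(m)}$, and so it equals $\cN_m$. Hence each $a_\nu$ commutes with all
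$b_i$ and $b_i^*$, and is a scalar.
\end{proof}

\begin{theorem}\label{splitting}
For a torsion-free homogeneous ideal $J$, the following are equivalent.
\begin{enumerate}
\item[(i)] The tails $B^{(m)}$, $m\ge0$, are irreducible, and no two of them are
unitarily equivalent.
\item[(ii)] For all $T\in\cV_J$ and $m\ge0$, the function $\Theta_{J,T}$ is a
polynomial of degree $\le m$ if and only if $T$ is unitarily equivalent to a
tuple of the form \eqref{split}, with $N$ nilpotent of order $\le m$ and $W$ a
coisometry.
\end{enumerate}
\end{theorem}

\begin{proof}
By Schur's lemma, (i) says that $\cC(k,k)=\CC I$ and $\cC(k,l)=\{0\}$ for
$k\ne l$. The ``if'' part of (ii) holds for every $J$. Indeed, the identity
$T_i^*\xi(T)\Delta=(B_i^*\xi)(T)\Delta$ is true for $T=B$, and on the second
summand of \eqref{split} both sides vanish when $\xi$ has degree $>m$.

Assume (i), and let $\Theta_{J,T}$ have degree $\le m$. We show first that there is
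a positive contraction $C$ on $\cD$ with
\begin{equation}\label{QC}
Qf=(I\otimes C)f,\qquad f\in\cN_m\otimes\cD.
\end{equation}
Put $Q_{l,k}:=P_lQ|_{\cX_k\otimes\cD}$. Applying $K$ to \eqref{criterion}, and then
taking adjoints, we get
$$
B_i^*Q_{l+1,k+1}=Q_{l,k}B_i^*,\qquad Q_{k+1,l+1}B_i=B_iQ_{k,l},
\qquad k\ge m,\ l\ge0.
$$
For $k,l\ge m$, it follows that the matrix entries of
$\bigoplus_{j\ge0}Q_{l+j,k+j}$ with respect to an orthonormal basis of $\cD$ belong
to $\cC(k,l)$. Hence $Q_{l,k}=0$ for distinct $k,l\ge m$, and
$Q_{k,k}=I\otimes C$ with $C$ independent of $k\ge m$. If $l<m\le k$, then
$B_\alpha Q_{k,l}=Q_{k+m,l+m}B_\alpha=0$ for $|\alpha|=m$. So $Q_{k,l}=0$, and also
$Q_{l,k}=0$. This proves \eqref{QC}.

Next we show that $C$ is a projection. If not, choose $d\in\cD$ with
$\la(C-C^2)d,d\ra=1$. For $k\ge m$ and $j\ge0$, define
$$
v_{j,k}\xi:=\sum_{|\alpha|=j}e_\alpha\otimes RT_\alpha^*K^*(\xi\otimes d),
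\qquad\xi\in\cX_k.
$$
This vector lies in $\cX_j\otimes\cH$ because $T\in\cV_J$. By \eqref{R} and
\eqref{QC},
$$
\|v_{j,k}\xi\|^2=\|RK^*(\xi\otimes d)\|^2
=\la(Q-Q^2)(\xi\otimes d),\xi\otimes d\ra=\|\xi\|^2.
$$
By \eqref{criterion}, $B_i^*v_{j+1,k+1}=v_{j,k}B_i^*$. Lemma \ref{boundary},
applied to $\bigoplus_{k\ge m}v_{k,k}$, gives a unit vector
$h_0\in\overline{R\cH}$ such that $v_{k,k}\xi=\xi\otimes h_0$ for all $k\ge m$.

By \eqref{R}, the formula $wRh:=\sum_ie_i\otimes RT_i^*h$ defines an isometry
$w:\overline{R\cH}\to\CC^n\otimes\cH$, and $v_{k+1,k}=(I\otimes w)v_{k,k}$. Thus
$\xi\otimes wh_0\in\cX_{k+1}\otimes\cH$ for $\xi\in\cX_k$. Consequently, there is a
nonzero $\eta\in\CC^n$ with $\cX_k\otimes\eta\subseteq\cX_{k+1}$ for all $k\ge m$.
The map $\xi\mapsto\xi\otimes\eta$ intertwines $B_i^{(m)*}$ with $B_i^{(m+1)*}$.
Since $J$ is a right ideal, we also have
$$
B_i(\xi\otimes\eta)=P_\cN(B_i\xi\otimes\eta)=B_i\xi\otimes\eta.
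$$
This gives a nonzero element of $\cC(m,m+1)$, contrary to (i).

So $C$ is a projection. Let $\cE$ be its range. By Lemma \ref{summand}, the space
$\cH_s:=K^*(\cN\otimes\cE)$ reduces $T$ and carries a copy of $B\otimes I_\cE$. Put
$\cH':=\cH\ominus\cH_s$. By \eqref{QC}, $K^*$ vanishes on
$\cN_m\otimes(\cD\ominus\cE)$. Hence, for $|\alpha|\ge m$, the operator
$T_\alpha\Delta$ has range in $\cH_s$, and so it vanishes on $\cH'$. Thus the
restriction $N$ of $T$ to the closed span of all the $T_\alpha\Delta\cH'$ is
nilpotent of order $\le m$. The complement of this span in $\cH'$ is $\cH_c$, and
\eqref{split} follows.

Now assume (ii), and let $u\in\cC(k,l)$. We must show that $u$ is a scalar if
$k=l$, and zero otherwise. After restricting $u$ to $\cN_{k+1}$, we may assume
$k,l\ge1$. The graph
$$
\cM:=\{(f,uf):\ f\in\cN_k\}\subseteq\cN\otimes\CC^2
$$
reduces $B^{(k)}\oplus B^{(l)}$. Let $T\in\cV_J$ be the compression of
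$B\otimes I_{\CC^2}$ to the co-invariant subspace $\cH:=\cM^\perp$. Since $\cH$
contains $1\otimes\CC^2$, we have $\Delta=P_0$, the kernel $K$ is the inclusion of
$\cH$, and $Q=I-P_\cM$. For $f$ of degree $>\max(k,l)$ we have
$B_i^*P_\cM f=P_\cM B_i^*f$, so $\Theta_{J,T}$ is a polynomial by Lemma
\ref{crit}.

By (ii), there is a subspace $\cE\subseteq\CC^2$ such that $Q=I\otimes P_\cE$ on
$\cN_j\otimes\CC^2$ for large $j$. Then
$\cM\cap(\cN_j\otimes\CC^2)=\cN_j\otimes\cE^\perp$. This space is nonzero and is
contained in a graph, so $\cE^\perp$ is spanned by a vector $(1,c)$. Hence $uf=cf$
for $f\in\cN_j$. If $k\ne l$, comparison of degrees gives $c=0$. Since $J$ is
torsion-free, (i) follows.
\end{proof}

By a \emph{cone} we mean a homogeneous algebraic variety $\cZ\ne\{0\}$ in
$\CC^n$. Let $J_\cZ$ be the ideal of all noncommutative polynomials vanishing on
$\cZ$. It contains the commutators and is torsion-free. With
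$\xi_z:=\sum_i\bar z_ie_i$, we have
$$
\cX_k=\operatorname{span}\{\xi_z^{\otimes k}:\ z\in\cZ\}.
$$
For $\cZ=\CC^n$, the variety $\cV_{J_\cZ}$ consists of all commuting row
contractions, and $B$ is the Drury--Arveson shift.

\begin{corollary}\label{cones}
The conditions of Theorem \ref{splitting} hold for $J_\cZ$ if and only if $\cZ$ is
neither a line nor a union of two mutually orthogonal cones. In particular, they
hold for commuting $n$-tuples when $n\ge2$.
\end{corollary}

\begin{proof}
For a line, $B^{(0)}$ and $B^{(1)}$ are equivalent. For an orthogonal union,
$B^{(1)}$ is the direct sum of the first tails of the two cones. Assume that $\cZ$
is of neither kind.

Let $u\in\cC(k,l)$ and $0\ne z\in\cZ$. Since $u$ intertwines the adjoints,
$u\xi_z^{\otimes(k+1)}=\xi_z\otimes u\xi_z^{\otimes k}$. This tensor is symmetric,
so for some scalar $c(z)$ we have
$$
u\xi_z^{\otimes k}=c(z)\xi_z^{\otimes l},\qquad
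u\xi_z^{\otimes(k+1)}=c(z)\xi_z^{\otimes(l+1)}.
$$
If $k=l$ and $u$ is a projection, then $c$ takes values in $\{0,1\}$, and the sets
$\{c=0\}$ and $\{c=1\}$ are orthogonal. One of them is empty, so $u$ is trivial.
If $k\ne l$ and $u$ is unitary, then $|\la z,z'\ra|^{k+1}=|\la z,z'\ra|^{l+1}$ for
all unit vectors $z,z'\in\cZ$. Then any two distinct lines in $\cZ$ are
orthogonal, which was excluded.
\end{proof}

\begin{corollary}
The conditions of Theorem \ref{splitting} hold if $J$ is torsion-free and
$\operatorname{Ext}^1_\fA(\CC,\fA)=0$, where $\CC$ is the trivial left module.
\end{corollary}

\begin{proof}
By taking adjoints, it suffices to consider $u\in\cC(k,l)$ with $l\le k$. It
restricts to a left module map $\fA_{\ge k}\to\fA$ of degree $l-k$. The module
$\fA/\fA_{\ge k}$ has a finite composition series with factors $\CC$, so
$\operatorname{Ext}^1_\fA(\fA/\fA_{\ge k},\fA)=0$. Hence the map extends to $\fA$
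and is a right multiplication. Comparing degrees, we see that it is zero if
$l<k$, and a scalar if $l=k$.
\end{proof}

The two hypotheses say that $\operatorname{Ext}^i_\fA(\CC,\fA)=0$ for $i=0,1$.
They hold, by definition, when $\fA$ is Artin--Schelter regular of dimension at
least two. This includes the relations $T_jT_i=q_{ij}T_iT_j$, $i<j$, with
$q_{ij}\ne0$ and $n\ge2$.

Popescu's invariant $\Gamma$ makes sense on $\cV_J$. If $\Theta_{J,T}$ has degree
$m$, set
$$
\Gamma_J(T):=\big(\dim(\cH_m\ominus\cH_{m+1}),\ m,\ \dim\cH_c\big),
$$
with $\cH_k$ as in the proof of Theorem \ref{structure}.

\begin{corollary}\label{invariants}
Suppose that $J$ satisfies the conditions of Theorem \ref{splitting}, and that
$\Theta_{J,T}$ has degree $m$. Then the decomposition
$T=(B\otimes I_\cE)\oplus T'$ in \eqref{split} is unique, and the first entry of
$\Gamma_J(T)$ is $\dim\cE\cdot\dim\cX_m$. The c.n.c.\ tuples in $\cV_J$ with
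polynomial characteristic function are classified, up to unitary equivalence, by
an arbitrary cardinal $\dim\cE$ and the class of an arbitrary nilpotent
$N\in\cV_J$.
\end{corollary}

\begin{proof}
In any such decomposition, $\cH_k=\cN_k\otimes\cE$ as soon as $N$ has order
$\le k$. This gives the formula. It also shows that $\cN\otimes\cE$ is the
smallest reducing subspace containing $\cH_k$ for large $k$, so this summand is
unique and is preserved by unitary equivalences. Finally, $\cH_c$ is the space on
which $W$ acts.
\end{proof}

For commuting tuples with $n\ge2$, the first diagonal entry in \cite{BHS} is
$T|_{\cH_m}$, which we now know to be $B^{(m)}\otimes I_\cE$. By Corollary
\ref{cones}, it is a Drury--Arveson shift only if $m=0$ or $\cE=\{0\}$.

\section{Commuting row contractions with decaying Taylor coefficients}

Let $T$ be a commuting row contraction. For $z\in\CC^n$, put
$T_z:=\xi_z(T)=\sum_i\bar z_iT_i$ and $\iota_z:=\sum_i\bar z_i\iota_i$. On the open
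unit ball $\BB_n$, the characteristic function is
$$
\theta_T(z):=\big(-T+\Delta(I-T_z^*)^{-1}\iota_z^*\Delta_*\big)|_{\cD_*}
=\sum_{k\ge0}\theta_k(z),
$$
where $\theta_k$ is a homogeneous polynomial of degree $k$ and
\begin{equation}\label{coef}
\theta_k(z)^*=\Delta_*\iota_zT_z^{k-1}\Delta|_\cD,\qquad k\ge1.
\end{equation}
If $T\in\cV_{J_\cZ}$ and $z\in\cZ$, then
$\theta_k(z)^*d=\Theta_k^*(\xi_z^{\otimes k}\otimes d)$. So $\Theta_{J_\cZ,T}$
corresponds to the restriction of $\theta_T$ to $\cZ\cap\BB_n$.

Note that $\iota_w^*\Delta_*^2\iota_z=\la w,z\ra I-T_w^*T_z$. Hence, if $|z|=1$,
$|w|\le1$, and $w\perp z$, then
\begin{equation}\label{transverse}
\|T_w^*T_zh\|^2\le\|\Delta_*\iota_zh\|^2=\|h\|^2-\|T_zh\|^2,\qquad h\in\cH.
\end{equation}

\begin{theorem}\label{decay}
Let $\cZ$ be an irreducible cone of dimension at least two, for instance $\CC^n$
with $n\ge2$, and let $T\in\cV_{J_\cZ}$. Suppose that
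$$
\lim_{k\to\infty}k\,\|\theta_k(z)\|=0
$$
for each $z$ in a nonempty relatively open subset $U$ of $\cZ\cap\partial\BB_n$.
Then $T$ is unitarily equivalent to $(B\otimes I_\cE)\oplus T'$, where $T'$ and its
defect operator $\Delta'$ satisfy
\begin{equation}\label{stable}
\text{\rm SOT-}\lim_{k\to\infty}(T'_z)^k\Delta'=0
\end{equation}
for all $z$ in a dense open subset of $U$.
\end{theorem}

\begin{proof}
For $z\ne0$, write $\hat z:=z/|z|$, and let
$$
A(z):=\text{SOT-}\lim_{k\to\infty}T_{\hat z}^{*k}T_{\hat z}^k
$$
be the asymptotic limit of the contraction $T_{\hat z}$. Then
$T_{\hat z}^*A(z)T_{\hat z}=A(z)$. If $w\perp z$, then \eqref{transverse} shows that
$T_w^*T_{\hat z}^kh\to0$, and commutativity gives $T_w^*A(z)=0$. Equivalently,
\begin{equation}\label{eigen}
T_i^*A(z)=\overline{\hat z_i}\,T_{\hat z}^*A(z),\qquad i=1,\ldots,n.
\end{equation}
By Baire's theorem, there is a coordinate ball $\Omega$, relatively compact in
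the regular part of $\cZ\setminus\{0\}$, such that $\hat z\in U$ for $z\in\Omega$
and $k\|\theta_k(\hat z)\|$ is bounded uniformly in $k$ and $z\in\Omega$.

\emph{Step 1. For $r,s\ge0$, the function
$G^{r,s}(z):=|z|^{-2r}T_z^{*r}A(z)T_z^s\Delta$ is antiholomorphic on $\Omega$.}

It is the pointwise strong limit of the smooth functions
$$
G_k(z):=|z|^{-2(k+r)}T_z^{*(k+r)}T_z^{k+s}\Delta,
$$
which are uniformly bounded on $\Omega$. Now $T_z$ is antiholomorphic in $z$, and
the $T_i^*$ commute. Therefore
$$
\frac{\partial G_k}{\partial z_i}
=(k+r)|z|^{-2(k+r)}T_z^{*(k+r-1)}T_w^*T_z^{k+s}\Delta,
\qquad w:=e_i-\frac{\bar z_i}{|z|^2}\,z.
$$
Here $w\perp z$ and $|w|\le1$, so \eqref{coef} and \eqref{transverse} give
$$
\Big\|\frac{\partial G_k}{\partial z_i}(z)\Big\|
\le(k+r)\,|z|^{s-r-1}\,\|\theta_{k+s}(\hat z)\|.
$$
Thus, for $f_k:=\la h',G_kh\ra$, the derivatives $\bar\partial f_k$ tend to zero
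pointwise and boundedly on $\Omega$. On any closed coordinate disc in $\Omega$,
we pass to the limit in the Cauchy--Pompeiu formula by dominated convergence. We
find that $\lim f_k$ is the Cauchy integral of its boundary values. So
$\la h',G^{r,s}h\ra$ is bounded and separately holomorphic, hence holomorphic. In
particular, $G^{r,s}$ is norm continuous.

\emph{Step 2. We have $\Delta T_z^{*s}A(z)\Delta=0$ for $z\in\Omega$ and $s\ge1$.}

The function
$$
f(z):=\la\Delta T_z^{*s}A(z)\Delta h,h'\ra=\la h,\Delta G^{0,s}(z)h'\ra
$$
is holomorphic, while $|z|^{-2s}f(z)=\la\Delta G^{s,0}(z)h,h'\ra$ is
antiholomorphic. Near a point where $f\ne0$, the function $\log|z|^2$ would
therefore be pluriharmonic on $\Omega$. But its Levi form at a tangent vector $w$
is $|z|^{-4}(|z|^2|w|^2-|\la w,z\ra|^2)$, which is positive when $w\notin\CC z$.
Such tangent vectors exist because $\dim\cZ\ge2$. Hence $f=0$.

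\emph{Step 3. We have $T_i^*A(z)\Delta=0$ for $z\in\Omega$ and all $i$.}

Fix $h$ and put $g(z):=G^{1,0}(z)h$. By \eqref{eigen} and commutativity,
$$
T_\alpha^*g(z)=\overline{\hat z_{i_1}\cdots\hat z_{i_k}}\;T_{\hat z}^{*k}g(z),
\qquad\alpha=i_1\cdots i_k.
$$
Step 2 now shows that $g(z)\in\ker K=\cH_c$. So, for $z,y\in\Omega$ and all $k$,
$$
|\la g(z),g(y)\ra|=\Big|\sum_{|\alpha|=k}\la T_\alpha^*g(z),T_\alpha^*g(y)\ra\Big|
\le|\la\hat y,\hat z\ra|^k\,\|g(z)\|\,\|g(y)\|.
$$
Thus $g(z)\perp g(y)$ whenever $y\notin\CC z$. Letting $y\to z$ through such points
gives $g(z)=0$, and \eqref{eigen} yields the claim.

\emph{Step 4. The operator $C:=A(z)\Delta$ is a projection which does not depend
on $z\in\Omega$.}

Write $A=A(z)$. By Step 3, the range of $C$ lies in $\ker T^*$, where $\Delta$ is
the identity. Hence $C=\Delta A\Delta$ is self-adjoint. Being antiholomorphic, it
is constant. Step 3 also gives $\Delta AT_i=0$. Using \eqref{eigen}, we obtain
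$$
AT_{\hat z}=\sum_iT_iT_i^*AT_{\hat z}=T_{\hat z}T_{\hat z}^*AT_{\hat z}=T_{\hat z}A.
$$
Therefore $A=T_{\hat z}^{*k}AT_{\hat z}^k=T_{\hat z}^{*k}T_{\hat z}^kA$ for all $k$,
and in the limit $A=A^2$. It follows that $C^*C=\Delta A\Delta=C$.

\emph{Step 5. The splitting.}

Let $\cE\subseteq\cD$ be the range of $C$, and let $e\in\cE$. For $z\in\Omega$ we
have $A(z)e=e$, so $\|T_z^ke\|^2=|z|^{2k}\|e\|^2$ for all $k$. By polarization,
$$
\la T_y^ke,T_z^ke\ra=\la z,y\ra^k\|e\|^2
$$
for $z,y\in\Omega$. Since $\cZ$ is irreducible, $\Omega$ is Zariski dense in it,
and the identity holds for all $z,y\in\cZ$. As $\Delta e=e$, this means that
$\|K^*(\xi\otimes e)\|=\|\xi\otimes e\|$ for every $\xi\in\cX_k$. Hence $Q=I$ on
$\cN\otimes\cE$, and Lemma \ref{summand} gives $T=(B\otimes I_\cE)\oplus T'$. A
vector $h$ in the second summand is orthogonal to $\cE$, so
$$
\lim_{k\to\infty}\|T_{\hat z}^k\Delta h\|^2=\la Ch,h\ra=0,\qquad z\in\Omega.
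$$
Finally, $\cE$ consists exactly of those $e\in\ker T^*$ for which
$\|T_z^ke\|=\|e\|$ for all $k$ and all unit vectors $z\in\cZ$. So $\cE$ does not
depend on $\Omega$. Since $\Omega$ can be chosen over any nonempty open subset of
$U$, relation \eqref{stable} holds on a dense open subset of $U$.
\end{proof}

The rate of decay in Theorem \ref{decay} is best possible, even for pure tuples
of finite defect.

\begin{example}\label{sharp}
Let $\cZ=\CC^n$ with $n\ge2$, and let $T:=B^{(1)}$. Then $\Delta=P_1$. Fix a unit
vector $z$, and write $d\in\cX_1$ as $a\xi_z+d'$ with $d'\perp\xi_z$. Since
$T_z^kd$ is the symmetrization of $\xi_z^{\otimes k}\otimes d$, we have
$\|T_z^kd\|^2=|a|^2+\|d'\|^2/(k+1)$. By \eqref{coef} and \eqref{transverse},
$$
\|\theta_k(z)\|=\frac1{\sqrt{k(k+1)}},\qquad k\ge1,\ z\in\partial\BB_n.
$$
The conclusion of Theorem \ref{decay} would make
$\lim_k\|T_z^k\Delta d\|=|\la d,\xi_z\ra|$ constant on an open subset of the
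sphere, which is false for $d\ne0$. Note also that $T$ satisfies conditions (i)
and (ii) of Theorem \ref{structure} with $m=1$, although $\theta_T$ is not a
polynomial.
\end{example}

\section{Rational characteristic functions and homogeneous row contractions}

We call a tuple $N$ \emph{algebraic} if it generates a finite dimensional
algebra. For $T\in\cV_{J_\cZ}$, we say that $\theta_T$ is \emph{rational on $\cZ$}
if $q\theta_T=P$ on $\cZ\cap\BB_n$, where $P$ is an operator-valued polynomial and
$q$ is a scalar polynomial with $q(0)=1$. We allow $q$ to vanish on the sphere.

\begin{theorem}\label{rat-comm}
Let $\cZ$ be an irreducible cone of dimension at least two, and let
$T\in\cV_{J_\cZ}$. Then $\theta_T$ is rational on $\cZ$ if and only if $T$ is
unitarily equivalent to a tuple of the form \eqref{split}, with $N$ algebraic and
$W$ a coisometry.
\end{theorem}

\begin{proof}
Suppose $q\theta_T=P$. For a unit vector $z\in\cZ$, the rational function
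$t\mapsto\theta_T(tz)$ is bounded in the unit disc, so it has no poles in the
closed disc. Hence $\|\theta_k(z)\|$ decays exponentially, and Theorem \ref{decay}
gives $T=(B\otimes I_\cE)\oplus T'$. Let $N$ be the restriction of $T'$ to the
closed span of the ranges of the $T'_\alpha\Delta'$. This yields \eqref{split},
with $W$ a coisometry.

Let $q=\sum_{j=0}^rq_j$ be the homogeneous expansion of $q$. Choose
$L\ge\max(r,\deg P)$, and consider the monic polynomial
$\pi_z(t):=\sum_j\overline{q_j(z)}\,t^{L-j}$. For $k\ge0$ we have
$\sum_jq_j(z)\theta_{L+k+1-j}(z)=0$. By \eqref{coef}, this says that
$$
\Delta_*\iota_zT_z^k\pi_z(T_z)\Delta=0,\qquad k\ge0.
$$
By \eqref{transverse}, $\|T_z^k\pi_z(T_z)\Delta h\|$ is independent of $k$. If $z$
satisfies \eqref{stable}, it follows that $\pi_z(T_z')\Delta'=0$, and then
$\pi_z(N_z)=0$ by commutativity. These points $z$ have the same linear span as
$\cZ$, and $N$ satisfies the linear relations in $J_\cZ$. So each $N_i$ is a
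linear combination of finitely many commuting operators $N_z$, each annihilated
by a nonzero polynomial. Hence $N$ is algebraic.

Conversely, the characteristic function of $B\otimes I_\cE$ is constant on $\cZ$.
For the second summand $T'$ of \eqref{split}, we have
$(I-T_z')^{-1}\Delta'=(I-N_z)^{-1}\Delta'$. Cramer's rule, in the regular
representation of the unital algebra generated by the $N_i^*$, shows that
$(I-N_z^*)^{-1}$ is rational.
\end{proof}

We return to the free case $J=0$. We say that $\Theta_T$ is \emph{rational} if its
Fourier series is a finite sum $\sum_jr_j\otimes A_j$, where the $r_j$ are scalar
noncommutative rational series and $A_j\in B(\cD_*,\cD)$. A scalar series is
rational if and only if the linear functional on $\CC\la Z_1,\ldots,Z_n\ra$
defined by its coefficients vanishes on a two-sided ideal of finite codimension
\cite[Chapters 1 and 2]{BR}. Taking adjoints of the coefficients, we see that
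$\Theta_T$ is rational if and only if the linear map $\Lambda$ given by
$$
\Lambda(1):=-T^*|_\cD,\qquad\Lambda(Z_ip):=\Delta_*\iota_i\,p(T)\Delta|_\cD
$$
vanishes on such an ideal.

As before, $\cH_0=\cH\ominus\cH_c$ is the smallest invariant subspace containing
$\cD$. The space
$$
\cH_{iso}:=\{h\in\cH:\ \Delta_*\iota_iT_\alpha h=0\text{ for all }i,\alpha\}
$$
is the largest invariant subspace on which $T$ is a row isometry, and
$T_j^*T_ih=\delta_{ij}h$ for $h\in\cH_{iso}$. We call the compression of $T$ to
$\cH_0\ominus(\cH_0\cap\cH_{iso})$ the \emph{core} of $T$. It is the controllable
and observable part in Kalman's decomposition of a linear system. The next
result combines that classical idea with the argument of \cite{Po}.

\begin{theorem}\label{rat-free}
The characteristic function $\Theta_T$ is rational if and only if $T$ has the
form \eqref{tri}, with $V$ a pure row isometry, $N$ algebraic, and $W$ a
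coisometry. In this case $N$ may be taken to be the core of $T$, which acts on a
finite dimensional space if $\Delta$ has finite rank.
\end{theorem}

\begin{proof}
The spaces $\cH_v:=\cH_0\cap\cH_{iso}$, $\cH_0\ominus\cH_v$, and $\cH_c$ give a
form \eqref{tri}, with $V$ a row isometry and $W$ a coisometry. A vector $h$ in
the Cuntz part of the Wold decomposition of $V$ satisfies
$\|h\|^2=\sum_{|\alpha|=k}\|V_\alpha^*h\|^2\le\sum_{|\alpha|=k}\|T_\alpha^*h\|^2$
for all $k$. So it lies in $\cH_c\cap\cH_0=\{0\}$, and $V$ is pure.

Suppose that $\Lambda$ vanishes on an ideal $\cI$ of finite codimension, and let
$p\in\cI$. Then $\Delta_*\iota_iT_\alpha p(T)T_\beta\Delta=0$ for all
$i,\alpha,\beta$. Thus $p(T)\cH_0\subseteq\cH_v$ and $p(N)=0$. So the core is
algebraic. Its space is generated under $N$ by the projection of $\cD$, which
gives the last assertion.

Conversely, given such a form, let $\cI:=\{p:\ p(N)=0\}$. For $p\in\cI$, the range
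of $p(T)\Delta$ lies in the space of $V$, and hence in $\cH_{iso}$. Therefore
$\Lambda$ vanishes on $\sum_iZ_i\cI$, which is a two-sided ideal of finite
codimension.
\end{proof}

A row contraction $T$ is \emph{homogeneous} \cite{Po} if it is unitarily
equivalent to $\varphi(T)$ for every free holomorphic automorphism $\varphi$ of
the noncommutative ball. We use the following facts from \cite{Po-aut}. Up to a
unitary change of variables, these automorphisms are the maps
$$
\varphi_\lambda(T):=\lambda+(1-|\lambda|^2)^{1/2}(I+T_\lambda)^{-1}\,T\,
(I-\lambda^*\lambda)^{1/2},
$$
where $\lambda\in\BB_n$ is viewed as a row and
$T_\lambda:=\sum_i\bar\lambda_iT_i$. They act on the row contractions, with
$\varphi_\lambda^{-1}=\varphi_{-\lambda}$, and they preserve row isometries.
Moreover,
\begin{equation}\label{defect}
I-\varphi_\lambda(T)\varphi_\lambda(T)^*
=(1-|\lambda|^2)(I+T_\lambda)^{-1}\Delta^2(I+T_\lambda^*)^{-1}.
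\end{equation}
The c.n.c.\ row contractions with constant characteristic function, that is, the
pure row isometries, are homogeneous \cite[Section 3]{Po}. The following
converse shows that the c.n.c.\ hypothesis there cannot be relaxed as it can in
one variable.

\begin{theorem}\label{homogeneous}
Let $n\ge2$, and let $T$ be a row contraction such that $\Theta_T$ is rational and
$\tr\Delta^2<\infty$. Then $T$ is homogeneous if and only if it is the direct sum
of a pure row isometry and a homogeneous coisometry.
\end{theorem}

\begin{proof}
Only necessity needs proof. The tuples $T$ and $\varphi(T)$ generate the same
norm closed unital algebra, so they have the same invariant subspaces. By the
facts above, they also have the same spaces $\cH_0$ and $\cH_{iso}$. A unitary
implementing their equivalence must preserve these spaces. Hence the core $N$,
and the compression $W$ of $T$ to $\cH_c$, are homogeneous.

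By Theorem \ref{rat-free}, $N_1$ has finite spectrum. Let $|\zeta|=1$, with
$-\zeta$ outside this spectrum, and let $\lambda:=(r\zeta,0,\ldots,0)$. As
$r\to1$, the first entry of $\varphi_\lambda(N)$ tends to $\zeta I$ in norm. It is
unitarily equivalent to $N_1$, so $N_1=\zeta I$. This holds for more than one
$\zeta$, so the core acts on the zero space. Thus $\cH_0\subseteq\cH_{iso}$, and
\begin{equation}\label{iso}
\Delta T_k^*T_j=\delta_{kj}\Delta.
\end{equation}

For a polynomial $x$ in the letters $T_j,T_j^*$, put $\omega(x):=\tr(\Delta^2x)$. By
homogeneity, this number is unchanged when $T$ is replaced by
$\varphi_\lambda(T)$ in both $\Delta$ and $x$. We have
$$
\varphi_\lambda(T)_j=T_j+\lambda_jI-T_\lambda T_j+O(|\lambda|^2),
$$
and the operator \eqref{defect} equals
$\Delta^2-T_\lambda\Delta^2-\Delta^2T_\lambda^*+O(|\lambda|^2)$ in trace norm.
Applying $\partial/\partial\lambda_k$ at $\lambda=0$ gives
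$$
\omega(D_kx)=\omega(T_k^*x),
$$
where $D_k$ is the formal derivation with $D_kT_j=\delta_{kj}I$ and
$D_kT_j^*=-T_j^*T_k^*$.

Fix $j$ and choose $k\ne j$. Taking first $x=T_kT_jT_j^*$ and then
$x=T_jT_kT_j^*$, and using \eqref{iso}, we obtain
\begin{align*}
\omega(T_jT_j^*)-\omega(T_kT_jT_j^*T_k^*)&=\omega(T_jT_j^*),\\
\omega(T_jT_j^*)-\omega(T_jT_kT_j^*T_k^*)&=0.
\end{align*}
The first equation gives $T_j^*T_k^*\Delta=0$. The second then gives
$\omega(T_jT_j^*)=0$, that is, $T_j^*\Delta=0$. Since also
$T_j^*T_iT_\alpha\Delta=\delta_{ij}T_\alpha\Delta$, the space $\cH_0$ reduces $T$.
Therefore $T=V\oplus W$, with $V$ the pure row isometry of Theorem
\ref{rat-free}.
\end{proof}

For $n=1$, the bilateral shift with one weight in $(0,1)$ and all other weights
equal to $1$ is homogeneous and has a constant characteristic function
\cite{CM}, but it has no such decomposition. The trace condition cannot be
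omitted either. Take any $T$ with $\Theta_T$ constant and $T^*\Delta\ne0$. The
direct sum of the tuples $\varphi(T)$, over all automorphisms $\varphi$, is
homogeneous and has a constant characteristic function. It is not the sum of a
pure row isometry and a coisometry, because every such sum satisfies
$T^*\Delta=0$.

\end{document}
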